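\documentclass[]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\opC}{\mathcal{C}}
\newcommand{\osc}{\operatorname{osc}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Landau damping with random initial inputs:\\ a short proof by cold beams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shu and Jin proved that when the time-asymptotic profile of a Caglioti--Maffei
solution of the Vlasov--Poisson equation depends smoothly on a random variable,
the derivatives of the electric field in that variable decay exponentially. We
give a short, self-contained proof. The idea is to group the particles into
beams according to their asymptotic velocity. This turns the problem into two
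transport equations with a quadratic nonlinearity, in which the velocity is only
a label, and all derivatives are then bounded by Leibniz's rule and one
induction. The proof needs fewer assumptions than the original one. In
particular, the estimates start at a time that does not depend on the order of
the derivative.
\end{abstract}

\section{Introduction}

The subject of this paper is the one-dimensional Vlasov--Poisson (VP) equation
\begin{equation}\label{VP}
\partial_t f+v\partial_x f+E\partial_v f=0,\qquad
\partial_x E=\rho-\bar\rho,\qquad \rho=\int f\rd v .
\end{equation}
Here $f(x,v,t)$ is the distribution of electrons with position
$x\in\mathbb T=\mathbb R/2\pi\mathbb Z$ and velocity $v\in\mathbb R$, a bar
denotes the mean in $x$, and the electric field $E(x,t)$ has mean zero.

Landau~\cite{Lan} found, for the linearized equation, that $E$ can decay
exponentially even though there are no collisions. Caglioti and
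Maffei~\cite{CM} obtained the first damped solutions of the nonlinear equation.
They prescribed a profile $f^*$ and constructed a solution that approaches
$f^*(x-vt,v)$ as $t\to\infty$. Their result was extended
in~\cite{HV,Gag,BCGIR,IPWW}. Damping for the Cauchy problem was proved by Mouhot
and Villani~\cite{MV}; see also~\cite{BMM}.

In uncertainty quantification the data depend on a random variable $z$, and the
sensitivity of the solution is measured by its $z$-derivatives. Shu and
Jin~\cite{SJ} showed that the solutions of~\cite{CM} satisfy
$|\partial_z^kE|\le Ce^{-at}$ for $k\le K$ if $f^*(x,v,z)$ has $K$ suitably
bounded derivatives. Ding and Jin~\cite{DJ} studied the same question for the
solutions of~\cite{HV}, and Wang and Lin~\cite{WL} carried the estimates
of~\cite{SJ} to the quasineutral regime. The proof in~\cite{SJ} differentiates
the phase-space flow, its inverse and a discontinuous kernel. It therefore needs
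$v$-derivatives of all orders up to $K$, a scale of norms to count the powers of
$t$ that are lost, several formulas of Fa\`a di Bruno type, and a double
induction.

We avoid these steps by a change of unknowns. The particles with asymptotic
velocity $v$ form a cold beam, that is, a graph over $x$ in phase space. We
describe this beam by its velocity and by a primitive of its density, both
measured relative to free transport. The two unknowns solve transport equations
in $x$ alone, and $E$ is a bounded affine function of them. The resulting system
(\ref{beam}) contains no composition, no singular kernel and no $v$-derivative.
Differentiating it in $x$ or $z$ costs no power of $t$, and its nonlinear terms
decay like $e^{-2at}$, so they need not be small once the first $x$-derivative
is under control.

The description of a Vlasov equation as a superposition of pressureless fluids
is classical; see Zakharov~\cite{Zak}, Grenier~\cite{Gre} and
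Brenier~\cite{Bre}. Baradat, Ertzbischoff and Han-Kwan~\cite{BEH} develop it
systematically for the Cauchy problem, and use it to separate regularity in $x$
from regularity in $v$. It also appears in~\cite{WL}, in the study of the
quasineutral limit in the Wasserstein distance. Our contribution is to use it,
in integrated form and with the fluids labelled at $t=\infty$, for the problem
of~\cite{SJ}. The estimate of the free field and the final uniqueness argument
follow~\cite{CM}. We also borrow three standard devices: the usual iteration for
quasilinear hyperbolic systems~\cite{Maj}, Bielecki's change of norm~\cite{Bie},
and the half-relaxed limits of Barles and Perthame~\cite{BP}. No estimate from
any of these works is assumed.

Section 2 states the results, and Section 3 contains two linear lemmas. In
Section 4 we introduce the beam system and solve it by iteration. The theorem is
proved in Section 5, and its consequence for $f$ in Section 6. Section 7 gives
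some closing remarks.

\section{Notations and the main result}

\subsection{Notations}

Fix $a,t_0>0$ and an interval $I_z\subset\mathbb R$. Functions depend on some or
all of the variables
$(x,v,t,z)\in\mathbb T\times\mathbb R\times[t_0,\infty)\times I_z$. For a
vector, $|\cdot|$ is the largest absolute value of a component. We write
\begin{equation}
\|\phi\|=\|\phi\|_{a,t_0}=\sup e^{at}|\phi|,\qquad
\partial^\alpha=\partial_x^{\alpha_1}\partial_z^{\alpha_2},
\end{equation}
where the supremum is over all variables. Note that $\partial^\alpha$ never
includes a $v$-derivative. Let $\opC$ be the Banach space of continuous
functions with $\|\phi\|<\infty$, and let $\opC^k$ consist of those $\phi$ with
$\partial^\alpha\phi\in\opC$ for $|\alpha|\le k$. For $\lambda\ge0$ we also use
the norm
\begin{equation}
\|\phi\|_\lambda=\sup\frac{|\phi|}{\mu_\lambda(t)},\qquad
\mu_\lambda(t)=\exp(-at+\lambda e^{-at}).
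\end{equation}
It satisfies $\|\phi\|_\lambda\le\|\phi\|\le e^\lambda\|\phi\|_\lambda$.

\subsection{The Landau damping solution of~\cite{CM}}

Let $\hat\phi(j,\eta)=\frac1{2\pi}\iint\phi(x,v)e^{i(jx+\eta v)}\rd v\rd x$.
As in~\cite{SJ}, we name two conditions on a function $\phi(x,v,z)$, each
required for all $z$:
\begin{itemize}
\item ({\bf Smoothness})($c$): $|\hat\phi(j,\eta,z)|\le\frac{c}{1+j^2}e^{-a|\eta|}$,
\item ({\bf Decay})($c$): $|\phi(x,v,z)|\le\frac{c}{1+v^4}$.
\end{itemize}

Let $B$ be the periodic function equal to $\frac12-\frac{x}{2\pi}$ on
$[0,2\pi)$, so that $B'=\delta-\frac1{2\pi}$. For each fixed $z$, the fixed
point constructed in~\cite{CM} is a continuous field $E$ with $\|E\|<\infty$
which, together with its particle trajectories $X$, satisfies
\begin{align}
X(x,v,t)&=x+vt+\int_t^\infty(s-t)E(X(x,v,s),s)\rd s,\label{traj}\\
E(y,t)&=\iint B(y-X(x,v,t))f^*(x,v)\rd x\rd v.\label{field}
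\end{align}
These are Newton's law with data at $t=\infty$ and Poisson's equation. The
corresponding solution of (\ref{VP}) is defined by
\begin{equation}\label{deff}
f(X(x,v,t),\partial_tX(x,v,t),t)=f^*(x,v).
\end{equation}
We use nothing from~\cite{CM} beyond this definition.

\subsection{The main result}

Fix an integer $K\ge1$. Derivatives of $f^*$ are understood in the classical
sense and are continuous. We assume that, for positive constants $a_1,a_2,M$:
\begin{itemize}
\item ({\bf H1}) $f^*$ satisfies ({\bf Smoothness})($a_1$), and $f^*$ and
$\partial_xf^*$ satisfy ({\bf Decay})($a_2$);
\item ({\bf H2}) $\partial^\alpha f^*$ satisfies ({\bf Smoothness})($M$) and
({\bf Decay})($M$) for $|\alpha|\le K$;
\item ({\bf H3}) $a\ge\max\{1,15\sqrt{a_2}\}$ and
$t_0\ge\max\{2,\frac1a\log(8a_1)\}$.
\end{itemize}
There is no restriction on the size of $M$. The letter $C$ denotes positive
constants that depend only on $a,a_1,a_2,M,K$.

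\begin{theorem}\label{thm}
Assume ({\bf H1})--({\bf H3}). For each $z$, the equations
(\ref{traj})--(\ref{field}) have exactly one continuous solution $(E,X)$ with
$\|E\|_{a,t_0}<\infty$. The field $E$ is $K$ times continuously differentiable
in $(x,z)$, and
\begin{equation}\label{main}
\|\partial_x^l\partial_z^kE\|_{a,t_0}\le C,\qquad l+k\le K.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Assume in addition that ({\bf H2}) holds for all $x,v,z$-derivatives of $f^*$ of
total order at most $K$. Then, for $t\ge t_0$,
\begin{equation}
\big|\partial_z^k[f(x,v,t,z)-f^*(x-vt,v,z)]\big|\le Cte^{-at},\qquad 0\le k\le K.
\end{equation}
\end{corollary}

All of these hypotheses are among those of~\cite{SJ}. Thus the case $l=0$ of
(\ref{main}) gives \cite[Theorem 2.1]{SJ}, and Corollary~\ref{cor} gives
\cite[Corollary 2.2]{SJ}. We do not need the condition $t_0\ge4K$ or the
smallness conditions (A3)--(A5) of that paper. Also, (\ref{main}) removes the
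factor $t^l$ from the bound obtained there for $\partial_x^l\partial_z^kE$.

\section{Preliminaries}

\subsection{The field of free transport}

Put $g(x,v,t,z)=f^*(x-vt,v,z)$ and $E^0(x,t,z)=\iint B(x-y)g(y,v,t,z)\rd y\rd v$.

\begin{lemma}\label{lem_free}
We have $E^0\in\opC^K$ and $\|\partial^\alpha E^0\|\le C$ for $|\alpha|\le K$.
Moreover, $\|E^0\|$ and $\|\partial_xE^0\|$ are at most $\frac43a_1$.
\end{lemma}

\begin{proof}
The Fourier series of $\int g\rd v$ is $\sum_j\hat f^*(j,jt,z)e^{-ijx}$. Hence
\begin{equation}\label{series}
\partial_x^l\partial_z^kE^0
=\sum_{j\ne0}(-ij)^{l-1}\,\widehat{\partial_z^kf^*}(j,jt,z)\,e^{-ijx}.
\end{equation}
Since $at\ge2$, the $j$-th term is at most $M|j|^le^{-2(|j|-1)}e^{-at}$. This
justifies the termwise differentiation and gives the first claim. For $k=0$ and
$l\le1$, the $j$-th term is at most $\frac{a_1}2e^{-2(|j|-1)}e^{-at}$, and these
bounds add up to $a_1e^{-at}/(1-e^{-2})\le\frac43a_1e^{-at}$.
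\end{proof}

\subsection{Transport from $t=\infty$}

Let $u\in\opC$ be scalar and Lipschitz in $x$, and let
$T_u=\partial_t+(v+u)\partial_x$. The characteristic $Y(s)=Y(s;x,v,t,z)$ of
$T_u$ solves $\dot Y=v+u(Y,v,s,z)$, $Y(t)=x$. Define
\begin{equation}
J_uh(x,v,t,z)=-\int_t^\infty h(Y(s),v,s,z)\rd s .
\end{equation}

\begin{lemma}\label{lem_J}
(i) For Borel functions $h,h'$ of finite norm,
\begin{align}
\|J_uh\|_\lambda&\le\frac1a\|h\|_\lambda\qquad(\lambda\ge0),\label{J1}\\
\|J_u(hh')\|&\le\frac{e^{-at_0}}{2a}\|h\|\,\|h'\|,\label{J2}\\
\|J_u(hh')\|_\lambda&\le\frac1{a\lambda}\|h\|\,\|h'\|_\lambda\qquad(\lambda>0).\label{J3}
\end{align}

(ii) Let $u,h\in\opC^k$ with $k\ge1$. Then $\phi=J_uh$ is the only solution of
$T_u\phi=h$ that is $C^1$ in $(x,t)$ and tends to zero uniformly as
$t\to\infty$. It belongs to $\opC^k$, and for $|\alpha|\le k$
\begin{equation}\label{leib}
\partial^\alpha\phi=J_u\Big[\partial^\alpha h-\sum_{0\ne\beta\le\alpha}
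\binom\alpha\beta\partial^\beta u\;\partial^{\alpha-\beta}\partial_x\phi\Big].
\end{equation}
\end{lemma}

\begin{proof}
(i) Integrating $-\mu_\lambda'(s)=a\mu_\lambda(s)+a\lambda e^{-as}\mu_\lambda(s)$
over $[t,\infty)$ gives (\ref{J1}) and (\ref{J3}). Integrating $e^{-2as}$ gives
(\ref{J2}).

(ii) By the smooth dependence of ODEs on parameters, $Y$ is $C^k$ in $(x,z)$,
and $\partial_tY=-(v+u)\partial_xY$. For $1\le|\alpha|\le k$, the function
$\partial^\alpha Y$ is bounded on $s\ge t$, uniformly in all variables. Indeed,
if this holds at lower orders, then
$\frac{\mathrm d}{\mathrm ds}\partial^\alpha Y
=\partial_xu\,\partial^\alpha Y+O(e^{-as})$ with $\partial_xu=O(e^{-as})$, and
Gronwall's inequality applies. We may therefore differentiate under the integral
sign, which gives $\phi\in\opC^k$ and $T_u\phi=h$. Uniqueness follows by
integrating along characteristics.

Let $\partial$ be $\partial_x$ or $\partial_z$, and let a superscript
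$\varepsilon$ denote translation by $\varepsilon$ in the same variable.
Subtracting the equations for $\phi^\varepsilon$ and $\phi$, and integrating
along $Y$, we get
$\phi^\varepsilon-\phi
=J_u[h^\varepsilon-h-(u^\varepsilon-u)\partial_x\phi^\varepsilon]$.
After division by $\varepsilon$, dominated convergence gives
$\partial\phi=J_u[\partial h-\partial u\,\partial_x\phi]$. Applying this
identity $|\alpha|$ times yields (\ref{leib}).
\end{proof}

\section{The beam system and its first $x$-derivative}

Let $w(v)=\frac{a}{15(1+v^4)}$. Since $\int(1+v^4)^{-1}\rd v=\pi/\sqrt2$,
assumptions ({\bf H1})--({\bf H3}) give
\begin{equation}\label{w}
\int w\rd v\le\frac a6,\qquad |g|,\ |\partial_xg|\le\frac a{15}w,\qquad
|\partial^\alpha g|\le Cw\quad(|\alpha|\le K).
\end{equation}
We look for functions $u$ and $q$ of $(x,v,t,z)$ that vanish as $t\to\infty$ and
solve
\begin{equation}\label{beam}
T_uu=E^0+\int(q-\bar q)\,w\rd v,\qquad T_uq=-\frac gw\,u .
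\end{equation}
The beam with label $v$ will have velocity $v+u$ and density $g+w\partial_xq$.
The first equation is then Newton's law, with the electric field on the right,
and the second is conservation of mass, integrated once in $x$. This
interpretation is verified in Section~\ref{sec_id}.

With $U=(u,q)$, the system reads $T_uU=LU+S$, where
\begin{equation}
LU=\Big(\int(q-\bar q)\,w\rd v,\ -\frac gw\,u\Big),\qquad S=(E^0,0).
\end{equation}
By (\ref{w}), the linear operator $L$ maps $\opC^K$ into itself, and
\begin{equation}\label{L}
\|LU\|_\lambda\le\frac a3\|U\|_\lambda,\qquad
\|\partial_x(LU)\|\le\frac a3\max\{\|U\|,\|\partial_xU\|\}.
\end{equation}
Define $U_n=(u_n,q_n)$ by
\begin{equation}\label{iter}
U_0=0,\qquad U_{n+1}=J_{u_n}(LU_n+S).
\end{equation}
By Lemmas \ref{lem_free} and \ref{lem_J}, every $U_n$ belongs to $\opC^K$. Put
$R=3a_1/a$. Then Lemma~\ref{lem_free} and ({\bf H3}) give
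\begin{equation}\label{R}
\frac{\|S\|}a,\ \frac{\|\partial_xS\|}a\le\frac49R,\qquad
\frac{Re^{-at_0}}{2a}\le\frac3{16}.
\end{equation}

\begin{lemma}\label{lem_low}
For all $n$ we have $\|U_n\|\le R$ and $\|\partial_xU_n\|\le R$. The sequence
$U_n$ converges in $\opC$ to a limit $U=(u,q)$, which is Lipschitz in $x$.
\end{lemma}

\begin{proof}
We use (\ref{J1}), (\ref{J2}), (\ref{L}) and (\ref{R}). If the bounds hold for
$U_n$, then $\|U_{n+1}\|\le\frac13R+\frac49R\le R$. By (\ref{leib}),
\[
\partial_xU_{n+1}=J_{u_n}\big[\partial_x(LU_n+S)-\partial_xu_n\,\partial_xU_{n+1}\big].
\]
Hence $\|\partial_xU_{n+1}\|\le\frac79R+\frac3{16}\|\partial_xU_{n+1}\|$, and
$\|\partial_xU_{n+1}\|\le R$ because $\frac79+\frac3{16}<1$. Subtracting the
equations for $U_{n+1}$ and $U_n$ gives
\[
U_{n+1}-U_n=J_{u_n}\big[L(U_n-U_{n-1})-(u_n-u_{n-1})\partial_xU_n\big].
\]
Thus $\|U_{n+1}-U_n\|\le(\frac13+\frac3{16})\|U_n-U_{n-1}\|$, so $U_n$
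converges. The Lipschitz bound passes to the limit.
\end{proof}

\section{Proof of Theorem \ref{thm}}

\subsection{Estimate for the $x,z$-derivatives}\label{sec_bound}

We prove by induction on $k=0,\dots,K$ that
\begin{equation}\label{induc}
\sup_n\|\partial^\alpha U_n\|\le C,\qquad|\alpha|=k.
\end{equation}
The case $k=0$ is in Lemma~\ref{lem_low}. Let $k\ge1$ and
$W_n=(\partial^\alpha U_n)_{|\alpha|=k}$. For $|\alpha|=k$, formula (\ref{leib})
gives
\begin{equation}\label{key}
\partial^\alpha U_{n+1}=J_{u_n}\Big[L\partial^\alpha U_n+r_n
-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta
\partial^\beta u_n\;\partial^{\alpha-\beta}\partial_xU_{n+1}\Big],
\end{equation}
where $r_n=\partial^\alpha S+\partial^\alpha(LU_n)-L\partial^\alpha U_n$. The
term $r_n$ involves only derivatives of $u_n$ of order less than $k$, multiplied
by derivatives of $g/w$. Hence $\|r_n\|\le C$.

In each product in the sum, the two factors have orders between $1$ and $k$, and
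these orders add up to $k+1$. So one factor is already known to be bounded in
$\opC$. For $k\ge2$ it is a factor of order less than $k$, and for $k=1$ it is
$\partial_xU_{n+1}$, by Lemma~\ref{lem_low}. The other factor either has order
less than $k$ or is a component of $W_n$ or $W_{n+1}$. By (\ref{J1}), (\ref{J3})
and (\ref{L}),
\begin{equation}
\|W_{n+1}\|_\lambda\le\frac13\|W_n\|_\lambda
+\frac{C_1}\lambda\big(\|W_n\|_\lambda+\|W_{n+1}\|_\lambda\big)+C_1,
\end{equation}
where $C_1$ depends only on $a,a_1,a_2,M,K$. All these norms are finite. With
$\lambda=6C_1$ we obtain
$\frac56\|W_{n+1}\|_\lambda\le\frac12\|W_n\|_\lambda+C_1$. Since $W_0=0$, it
follows that $\|W_n\|_\lambda\le3C_1$ for all $n$, which proves (\ref{induc}).

\subsection{Passage to the limit}

The same identity shows that the derivatives converge. For a bounded sequence
$(\phi_n)$ in $\opC$ and a point $p=(x,v,t,z)$, define componentwise
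\[
\osc(\phi_n)(p)=\limsup_{n\to\infty,\ p'\to p}\phi_n(p')
-\liminf_{n\to\infty,\ p'\to p}\phi_n(p').
\]
This is an upper semicontinuous function of $p$ with finite norm. It vanishes
identically if and only if $\phi_n$ converges locally uniformly. The operation
$\osc$ is subadditive, is unchanged by a shift of $n$, and satisfies
\[
\osc(\phi_n\psi_n)\le e^{-at}\Big(\sup_n\|\phi_n\|\,\osc(\psi_n)
+\sup_n\|\psi_n\|\,\osc(\phi_n)\Big).
\]
By Lemma~\ref{lem_low} and continuous dependence for ODEs, the characteristic of
$T_{u_n}$ starting at $p'$ converges to that of $T_u$ starting at $p$, as
$n\to\infty$ and $p'\to p$. Fatou's lemma and (\ref{w}) therefore give
\[
\osc(J_{u_n}\phi_n)\le|J_u\osc(\phi_n)|,\qquad
\|\osc(L\phi_n)\|_\lambda\le\frac a3\|\osc(\phi_n)\|_\lambda .
\]

Suppose that the derivatives of $U_n$ of order less than $k$ converge locally
uniformly, as is the case for $k=1$. Then these derivatives and $r_n$ have zero
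oscillation. Applying $\osc$ to (\ref{key}) and using (\ref{induc}), (\ref{J1})
and (\ref{J3}), we find
\[
\|\osc(W_n)\|_\lambda\le\Big(\frac13+\frac C\lambda\Big)\|\osc(W_n)\|_\lambda
\qquad\text{for all }\lambda>0 .
\]
Taking $\lambda$ large gives $\osc(W_n)=0$. Hence all derivatives up to order
$K$ converge locally uniformly. So $U\in\opC^K$, and $U$ inherits the bounds of
Lemma~\ref{lem_low} and (\ref{induc}).

Dominated convergence in (\ref{iter}) gives $U=J_u(LU+S)$, so $U$ solves
(\ref{beam}) by Lemma~\ref{lem_J}. Define
\begin{equation}\label{defE}
E=E^0+\int(q-\bar q)\,w\rd v .
\end{equation}
Then $E\in\opC^K$ satisfies (\ref{main}). Also
$\|\partial_xE\|\le\frac43a_1+\frac a3R\le3a_1$, so that
$|\partial_xE|\le\frac38$ by ({\bf H3}).

\subsection{Identification of the field}\label{sec_id}

It remains to show that (\ref{defE}) gives the unique solution of
(\ref{traj})--(\ref{field}). We fix $z$ and omit it.

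\emph{Existence.} Let $\xi=x-vt-J_uu=\lim_{s\to\infty}(Y(s)-vs)$. Then
$T_u\xi=0$, and by (\ref{R}),
\begin{equation}\label{jac}
0<\partial_x\xi=\exp\int_t^\infty\partial_xu(Y(s),v,s)\rd s\le e^{3/8}<2 .
\end{equation}
Since $\xi-x$ is periodic, $\xi(\cdot,v,t)$ is a diffeomorphism of $\mathbb R$
that induces one of $\mathbb T$. Let $X(\cdot,v,t)$ be its inverse. As $\xi$ is
constant along characteristics, $t\mapsto X(x,v,t)$ is a characteristic. Thus
$\partial_tX=v+u(X,v,t)$, and $\partial_t^2X=E(X,t)$ by the first equation in
(\ref{beam}). Both $X-x-vt$ and $\partial_tX-v$ are $O(e^{-at})$, so integrating
twice gives (\ref{traj}).

Since $T_u\xi=0$ and $T_u(x-vt)=u$, the function $\int_{x-vt}^{\xi}f^*(y,v)\rd y$
solves $T_u\phi=-gu$ and tends to zero as $t\to\infty$. So does $wq$, and hence
the two are equal. Differentiating in $x$ gives
$f^*(\xi,v)\partial_x\xi=g+w\partial_xq$. Changing variables by $\xi$ and using
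$B'=\delta-\frac1{2\pi}$, we obtain
\[
\iint B(y-X)f^*\rd x\rd v=\iint B(y-x)(g+w\partial_xq)\rd x\rd v=E(y,t),
\]
which is (\ref{field}).

\emph{Uniqueness.} Let $(\tilde E,\tilde X)$ be another solution with
$\|\tilde E\|<\infty$. By (\ref{traj}), $d=\|\tilde X-X\|$ is finite, and
$d\le a^{-2}(\|\tilde E-E\|+\frac38d)$. Hence $d\le2a^{-2}\|\tilde E-E\|$.

Fix $t$, and put $r=de^{-at}$ and $b(y)=\sup_{|h|\le r}|B(y+h)-B(y)|$. We have
$b\le1$ within distance $r$ of $2\pi\mathbb Z$, and $b\le\frac r{2\pi}$
elsewhere. So $\int_{\mathbb T}b\le3r$. By (\ref{field}) and (\ref{jac}),
\[
|\tilde E-E|(y,t)\le\iint b(y-X)\frac{a_2}{1+v^4}\rd x\rd v
\le2\cdot3r\cdot\frac{\pi a_2}{\sqrt2}\le14a_2\,d\,e^{-at}.
\]
Therefore
$\|\tilde E-E\|\le28a_2a^{-2}\|\tilde E-E\|\le\frac{28}{225}\|\tilde E-E\|$.
This forces $\tilde E=E$ and $\tilde X=X$, and completes the proof. \qed

\section{Proof of Corollary \ref{cor}}

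We first gain one power of $t$ in the decay of $E$. Since $\partial_vf^*$
satisfies ({\bf Smoothness})($M$), we have
$|jt\,\hat f^*(j,jt,z)|\le Me^{-a|j|t}$, so $\|tE^0\|\le C$ by (\ref{series}).
Since $t\le s$ in the integral defining $J_{u_n}$, the iteration (\ref{iter})
gives $\|tU_{n+1}\|\le\frac13\|tU_n\|+C$. Hence $\|tU\|\le C$ and $\|tE\|\le C$.

Fix $(x,v,t)$. Let $Z(s)$ solve $\ddot Z=E(Z,s,z)$ with $Z(t)=x$ and
$\dot Z(t)=v$, and put $G(s)=E(Z(s),s,z)$. Computing the limits of $Z-s\dot Z$
and $\dot Z$ as $s\to\infty$, we can write (\ref{deff}) as
\begin{equation}\label{frep}
f(x,v,t,z)=f^*(P+\theta,z),\qquad P=(x-vt,v),\qquad
\theta=\int_t^\infty(-s,1)\,G(s)\rd s .
\end{equation}
The bound on $\|tE\|$ gives $|\theta|\le Ce^{-at}$.

We claim that, for $1\le k\le K$ and $s\ge t$,
\begin{equation}\label{ZG}
|\partial_z^kZ(s)|\le C(s-t),\qquad|\partial_z^kG(s)|\le C(1+s-t)^ke^{-as}.
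\end{equation}
If this holds at lower orders, then (\ref{main}) and the chain rule give
\[
|\partial_z^kG(s)|\le Ce^{-as}\big(|\partial_z^kZ(s)|+(1+s-t)^k\big).
\]
Moreover $|\partial_z^kZ(s)|\le(s-t)N(s)$, where $N(s)=\int_t^s|\partial_z^kG|$.
Thus $N'\le Ce^{-as}(sN+s^k)$, and $N\le C$ by Gronwall's inequality. This
proves (\ref{ZG}), and so $|\partial_z^k\theta|\le Cte^{-at}$.

Now apply $\partial_z^k$ to (\ref{frep}), with $0\le k\le K$. All terms but one
contain a $z$-derivative of $\theta$, so
\[
\big|\partial_z^kf(x,v,t,z)-(\partial_z^kf^*)(P+\theta,z)\big|\le Cte^{-at}.
\]
Finally, by Fourier inversion and ({\bf Smoothness})($M$),
\[
\big|(\partial_z^kf^*)(P+\theta,z)-(\partial_z^kf^*)(P,z)\big|
\le C\sum_j\int\frac{\min\{1,(|j|+|\eta|)e^{-at}\}}{1+j^2}e^{-a|\eta|}\rd\eta .
\]
The terms with $|j|\le e^{at}$ contribute at most $Cte^{-at}$, and the others at
most $Ce^{-at}$. The corollary follows. \qed

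\section{Conclusion}

Written in terms of cold beams, the scattering problem of~\cite{CM} is a
transport system with a quadratic nonlinearity, and the random regularity
theorem of~\cite{SJ} comes down to the estimate in Section~\ref{sec_bound}.
Smallness is needed only for $f^*$ and $\partial_xf^*$. The constants that grow
with the order of differentiation are absorbed by the choice of an equivalent
norm. As a result, if ({\bf H2}) holds for every $K$, with $M$ depending on $K$,
then all $x,z$-derivatives of $E$ are $O(e^{-at})$ on the same time interval
$[t_0,\infty)$.

\end{document}
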